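# Ricci–DeTurck flow on edge manifolds by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertman proved that a tangentially stable incomplete edge metric of Hölder regular geometry evolves under the Ricci–DeTurck flow, for a short time, through metrics of the same kind. We give a short proof that uses only the scalar maximum principle and classical Schauder theory. No heat kernel is needed. We also correct the asymptotic form of the solution along edges of positive dimension, and recover long-time existence near flat edge metrics.

## 1. Introduction

The Ricci–DeTurck flow [D] with initial and background metric $g$ is

$$\partial_t\tilde g=-2\operatorname{Ric}(\tilde g)+\mathcal L_\xi\tilde g,\qquad \xi^c=\tilde g^{ab}\big(\Gamma^c_{ab}(\tilde g)-\Gamma^c_{ab}(g)\big),\qquad \tilde g(0)=g. \tag{1}$$

**Known results.** Flows preserving conical points on surfaces were constructed by Yin [Y] and by Mazzeo, Rubinstein and Sesum [MRS]. Marxen and Vertman [MaV] treat incomplete manifolds of bounded curvature. For cones and edges in any dimension, where the curvature may blow up quadratically, the existence theorem is due to Vertman [V].

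His proof constructs the heat kernel of the Lichnerowicz Laplacian on a blown-up space, following [MzV]. It then estimates Hölder differences of the heat operator near each corner of that space, following [BV]. The later treatments [KV, KMV] rely on these estimates, and I know of no other proof.

**What is new.** We replace this analysis by three observations.

1. If covariant derivatives are left uncommuted, the equation for $v=\tilde g-g$ contains no curvature except the source $-2\operatorname{Ric}(g)$. So it suffices to control $\nabla v$ and $\partial_tv$ in scale-invariant weighted norms.
2. The $L^2$ norm of a solution over the cross-section of the cone satisfies a scalar differential inequality. Tangential stability makes a power of the distance to the edge a barrier for it.
3. This barrier misses the parallel tensors. One radial derivative turns their equation into one to which it applies.

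Scaled Schauder estimates on cones are standard (see [Be]), as are barriers for scalar conical equations (see [Y, GS]). Differential inequalities for cross-sectional $L^2$ norms go back to Carleman.

The main theorem is proved in §§3–6. Sections 7 and 8 contain complements. References to [V] are to the arXiv version.

## 2. Setting and results

### Edge metrics

Let $M$ be the interior of a compact manifold $\overline M$ with boundary defining function $x\le1$. Let $\phi:\partial M\to B$ be a fibration with closed fibre $F$, and put $f=\dim F\ge1$ and $b=\dim B$. Passing to a finite cover of $B$, we take $F$ connected. Different boundary components are treated separately.

Fix metrics $g_F$ and $g_B$. The cone metric is $g_c=dx^2+x^2g_F$. The *model* is
$$W=(0,\infty)_x\times\mathbb R^b_y\times F_z,\qquad g_W=g_c+|dy|^2,$$
with Levi-Civita connection $D$.

A smooth metric $g$ on $M$ is an *edge metric* if, for some $\kappa\in(0,1]$, each $q\in B$ has a *product chart* $(x,y,z)$ in which
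$$g=g_c+g_B+h,\qquad |D^jh|\le C_jx^{\kappa-j}\quad(j\ge0). \tag{2}$$
Here $(y,z)$ trivializes $\phi$, and the coordinates $y$ are centred and orthonormal at $q$.

Vertman's admissible metrics are smooth up to $x=0$ in the coframe $dx,dy,x\,dz$ [V, §1.2], and satisfy (2) with $\kappa=1$. His $g_F$ is a tensor on $\partial M$, whose components involving $dy$ go into $h$.

### Spaces

Fix $\alpha\in(0,1)$. All time intervals are $[0,T]$ with $T\le1$.

Around a point $(r,y_0,z_0)$ of $W$ or of a product chart, use the *scaled chart* $(x/r,(y-y_0)/r,z)$ on a ball of fixed size, with time variable $t/r^2$. Take components of tensors in the coframe $dx,dy,x\,dz$. Away from the edge use a finite atlas, with $r=1$.

In such a chart, let $|v|_k$ be the sum of the $C^{\alpha,\alpha/2}$ norms of the spatial derivatives of $v$ of order at most $k$. The space $C^k_\beta$ has the norm
$$\|v\|_{k,\beta}=\sup_{\text{scaled charts}}r^{-\beta}|v|_k .$$
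Weights add under products, and $\nabla$ maps $C^{k+1}_\beta$ to $C^k_{\beta-1}$. We use the Banach spaces
$$
\begin{aligned}
Z^k_\beta&=\{w:\ w(0)=0,\ \ \|w\|_{k+2,\beta}+\|\partial_tw\|_{k,\beta-2}<\infty\},\\
X=X^k_\delta&=\{v:\ v(0)=0,\ \ \|v\|_X:=\|\nabla v\|_{k+1,\delta-1}+\|\partial_tv\|_{k,\delta-2}<\infty\},\\
Y&=C^k_{\delta-2}.
\end{aligned}
$$
Thus $Z^k_\delta\subset X$, but elements of $X$ need not vanish at the edge.

Put $\Gamma=\nabla-D$ in a product chart, and let $\operatorname{Rm}$ denote the $(1,3)$ curvature tensor. For every $l$, (2) gives
$$|g-g_W|\le C(x^\kappa+|y|),\qquad Dg,\ \Gamma\in C^l_{\kappa-1},\qquad \operatorname{Rm}(g)-\operatorname{Rm}(g_W)\in C^l_{\kappa-2}. \tag{3}$$

### Hölder regular geometry

Let $C^\alpha_{ie}$ be the Hölder space for the parabolic distance of $g$. Let $C^{k,\alpha}_{ie}$ consist of the functions whose *edge derivatives* of order at most $k$ lie in $C^\alpha_{ie}$. Edge derivatives are compositions of $x\partial_x$, $x\partial_y$, $\partial_z$ and $x^2\partial_t$, the last counting twice.

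Write $R$ for the $(0,4)$ curvature tensor and $\operatorname{Ric}^\circ$ for the trace-free Ricci tensor. For $\gamma>0$, Vertman calls $g$ *$(\alpha,\gamma,k)$-Hölder regular* if:

- the components of $x^2R$, $x^{2-\gamma}\operatorname{scal}$ and $x^{2-\gamma}\operatorname{Ric}^\circ$ lie in $C^{k,\alpha}_{ie}$;
- the edge derivatives of $x^{2-\gamma}\operatorname{Ric}^\circ$ of order at most $k$ also lie in $x^\alpha C^0(\overline M)$.

This implies $\operatorname{Ric}(g)=o(x^{-2})$. By (3) and homogeneity, **the cone is then Ricci-flat**. This is the only consequence needed for existence. By (3) again, a Ricci-flat cone gives $\operatorname{Ric}(g)\in C^l_{\kappa-2}$ for all $l$.

### Tangential stability

Parallel transport in $x$ and $y$ identifies a symmetric 2-tensor on $W$ with a function of $(x,y)$ whose values are sections of a fixed bundle $E\to F$. Then $D=(\partial_x,\partial_y,x^{-1}\nabla^E)$, and the Lichnerowicz Laplacian of $W$ is
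$$L_W=-\partial_x^2-\frac fx\partial_x-\sum_i\partial_{y_i}^2+\frac{\square}{x^2}.$$
Here $\square$ is $(\nabla^E)^*\nabla^E$ plus a symmetric curvature endomorphism. *Tangential stability* means that $\square>0$ on the trace-free symmetric 2-tensors of the cone [V, §2].

To an eigenvalue $\lambda>0$ associate the positive root of $s(s+f-1)=\lambda$. Let $\mu_0$, $\mu_1$ and $\mu$ be the roots for the least positive eigenvalue of $\square$ on, respectively, trace-free tensors of the cone, multiples of $g_c$, and all of $E$.

### Results

**Theorem 1 (Vertman's main theorem).** *Let $g$ be an edge metric whose cone is Ricci-flat and tangentially stable. Let $k\ge1$ and $0<\delta<\min(\kappa,\mu)$.*

*(a) For some $T>0$, (1) has a solution $g(t)=g+v$ with $v\in X^k_\delta$. Any two such solutions agree for small $t$.*

*(b) Near the edge,*
$$g(t)=d\tilde x^2+\tilde x^2g_F+\phi^*g_B(t)+O(x^\delta),\qquad \tilde x=\Lambda^{1/2}x,$$
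*where the positive function $\Lambda$ and the metrics $g_B(t)$ are $\delta$-Hölder.*

*(c) The tensors $\operatorname{Ric}(g(t))$ and $R(g(t))-\Lambda R(g)$ lie in $C^k_{\delta-2}$. If $g$ is $(\alpha,\gamma,k)$-Hölder regular, then $g(t)$ is $(\alpha,\gamma',k)$-Hölder regular whenever $0<\gamma'<\delta-\alpha$.*

Since $\phi$ and $g_F$ are unchanged, (b) says that $g(t)$ is admissible in the sense used in [V, §6].

For isolated cones, the trace and trace-free parts can carry different and larger weights.

**Theorem 2.** *Let $g$ be as in Theorem 1, with $b=0$, and let $k\geq1$. Suppose*
$$0<\delta_1\le\delta_0<2\delta_1,\quad \delta_0<\mu_0,\quad \delta_1<\min(2,\mu_1),\quad \operatorname{scal}\in C^k_{\delta_1-2},\quad \operatorname{Ric}^\circ\in C^k_{\delta_0-2}.$$
*Then, for short time, (1) has a solution $g(t)=(1+u)g+\omega$ with $u\in X^k_{\delta_1}$ and trace-free $\omega\in Z^k_{\delta_0}$.*

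For $b=0$ this yields the quantitative statement [V, Theorem 5.1], as we check in §7. For $b>0$ that statement also asserts that the trace-free part of $g(t)-g$ vanishes at the edge. This assertion is false, as an example in §7 shows. Theorem 1(b) is its correct form.

### Classical input

We use two facts about $\partial_t+\mathcal A$, where $\mathcal A$ is a second-order elliptic system with scalar principal part and smooth time-independent coefficients [LSU, Chapters III, IV, VII].

**(A)** Let $O'\Subset O\subset\mathbb R^m$ be bounded domains. If $(\partial_t+\mathcal A)w=\Phi$ on $O\times[0,\tau]$ and $w(0)=0$, then
$$|w|_{k+2;O'}+|\partial_tw|_{k;O'}\le C\Big(|\Phi|_{k;O}+\sup_t\|w(t)\|_{L^2(O)}\Big).$$
The constant depends on $k,\alpha$, the domains, the ellipticity and bounds for the coefficients and their derivatives, but not on $\tau$. This is the local Schauder estimate combined with the local maximum estimate.

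**(B)** On a compact manifold with boundary, the problem with Hölder right side and zero initial and boundary data has a continuous solution, classical in the interior. On a closed manifold, with $x\equiv1$, the operator is an isomorphism $X\to Y$, with inverse bounded uniformly in $T\le1$.

## 3. Preliminaries

### The equation

Let $\tilde g=g+v$. The two connections differ by
$$S^c_{ij}=\tfrac12\tilde g^{cd}(\nabla_iv_{jd}+\nabla_jv_{id}-\nabla_dv_{ij}).$$
Writing $*$ for sums of contractions, we have
$$\operatorname{Ric}(\tilde g)_{ij}=\operatorname{Ric}(g)_{ij}+\nabla_aS^a_{ij}-\nabla_iS^a_{aj}+S*S,\qquad \tilde g_{jc}\xi^c=\tilde g^{ab}\nabla_av_{bj}-S^a_{aj}.$$
The 1-form $S^a_{aj}=\frac12\partial_j\log(\det\tilde g/\det g)$ is closed, so its derivatives cancel in (1). What remains is
$$\partial_tv_{ij}=-2\operatorname{Ric}(g)_{ij}+\tilde g^{ab}\big(\nabla_a\nabla_bv_{ij}+[\nabla_i,\nabla_a]v_{bj}+[\nabla_j,\nabla_a]v_{bi}\big)+Q(v)_{ij}, \tag{4}$$
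where $Q(v)=\tilde g^{-1}*\tilde g^{-1}*\nabla v*\nabla v$.

We leave the commutators as they are. The part of the right side that is linear in $v$ is $-Lv$, where $L$ is the Lichnerowicz Laplacian. In particular,
$$Lv=g^{-1}*\nabla^2v. \tag{5}$$
So $L$ annihilates parallel tensors, and $P=\partial_t+L$ is bounded from $X$ to $Y$. Equation (4) becomes
$$Pv=-2\operatorname{Ric}(g)+N(v),\qquad N(v)=(\tilde g^{-1}-g^{-1})*\nabla^2v+Q(v). \tag{6}$$

### The kernel of $\square$

**Lemma 3.** *Suppose the cone is flat, or is Ricci-flat and tangentially stable. Then $\square\ge0$, and $K=\ker\square$ equals $\ker\nabla^E$, the space of parallel symmetric 2-tensors on $W$. In the tangentially stable case, $K$ is spanned by $g_c$ and the $dy^idy^j$.*

*Proof.* In the flat case $\square=(\nabla^E)^*\nabla^E$, and the claim follows.

In the other case, split $E$ into four $\square$-invariant summands: trace-free tensors of the cone, multiples of $g_c$, mixed tensors $\sum\sigma_i\,dy^i$, and combinations of the $dy^idy^j$. On the first summand $\square>0$, so by (5) it contains no nonzero parallel tensor. On the others the curvature term vanishes, because the cone is Ricci-flat, and $\square=(\nabla^E)^*\nabla^E$.

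Finally, the cone has no parallel 1-form $\sigma\ne0$, since the trace-free part of $\sigma\otimes\sigma$ would be parallel and nonzero. ∎

### Lower-order terms are small for short time

We write $\varepsilon(T)$ for any bounded function tending to $0$ as $T\to0$.

**Lemma 4.** *Let $0\le\theta<\delta$. On $M$, on a closed manifold, and on the part $x\le1$ of $W$,*
$$\|v\|_{k+1,0}+\|\nabla v\|_{k,\theta-1}\le\varepsilon(T)\|v\|_X\qquad(v\in X).$$

*Proof.* Let $\|v\|_X=1$ and fix a small $r>0$.

On $\{x\ge r\}$, the difference $v(t)-v(s)$ has spatial $C^k$ norm at most $C_r|t-s|$ and spatial $C^{k+2}$ norm at most $C_r$. By interpolation its $C^{k+1}$ norm is at most $C_r|t-s|^{1/2}$. Since $v(0)=0$, a second interpolation shows that this region contributes at most $C_rT^{(1-\alpha)/2}$.

On $\{x\le r\}$ we have $\|\nabla v\|_{k,\theta-1}\le Cr^{\delta-\theta}$ and $x^2|\partial_tv|\le Cr^\delta$. Integrating $|\nabla v|\le Cx^{\delta-1}$ inward from $x=r$ gives $|v|\le C_rT+Cr^\delta$. These bounds control both norms.

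Now choose first $r$ and then $T$ small. ∎

## 4. The model problem

Put $P_W=\partial_t+L_W$. The next lemma is the core of the proof.

**Lemma 5 (barrier).** *Let $V\subset L^2(F,E)$ be a closed span of eigensections of $\square$. Let $c$ be a constant with $\square+c\ge\lambda>0$ on $V$, and suppose $\beta(\beta+f-1)<\lambda$. Then, for every $k\ge0$,*
$$P_W+cx^{-2}:Z^k_\beta\to C^k_{\beta-2}$$
*is an isomorphism on $V$-valued tensors, with inverse bounded uniformly in $T$.*

*Proof.* On the half-space $\{(x,y):x>0\}$ consider the scalar operator
$$\mathcal H=\partial_t-\partial_x^2-\frac fx\partial_x-\sum_i\partial_{y_i}^2+\frac\lambda{x^2}.$$
It satisfies $\mathcal Hx^\beta=c_\beta x^{\beta-2}$, where $c_\beta=\lambda-\beta(\beta+f-1)>0$.

Let $w$ be a $V$-valued solution of $(P_W+cx^{-2})w=\Phi$, and put $\rho(x,y,t)=\|w\|_{L^2(F)}$. Where $\rho>0$, each coordinate derivative satisfies $\rho\,\partial\rho=\langle w,\partial w\rangle$. For spatial derivatives, Cauchy–Schwarz then gives
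$$\rho\,\partial^2\rho=\langle w,\partial^2w\rangle+\|\partial w\|^2-(\partial\rho)^2\ge\langle w,\partial^2w\rangle .$$
Hence $\rho\,\mathcal H\rho\le\langle w,\Phi\rangle$, so
$$\mathcal H\rho\le\|\Phi\|_{L^2(F)}\quad\text{where }\rho>0. \tag{7}$$

This gives a comparison principle on relatively compact domains of the half-space. Suppose $\psi>0$, $\mathcal H\psi\ge\|\Phi\|_{L^2(F)}$, and $\rho\le\psi$ on the parabolic boundary. Then $\rho\le\psi$ throughout. Indeed, at a positive maximum of $\rho-\psi$ we would have $\rho>0$ and $\mathcal H(\rho-\psi)>0$, contradicting (7).

*Existence.* Let $\|\Phi\|_{k,\beta-2}=1$. Exhaust the half-space by relatively compact smooth domains $\Omega_j$. By (B), solve the equation on $\Omega_j\times F$ with zero initial and boundary data.

The solution $w_j$ is $V$-valued, because its coefficient along an eigensection orthogonal to $V$ solves a scalar problem with zero data. Comparison with a multiple of $x^\beta$ gives
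$$\|w_j\|_{L^2(F)}\le Cx^\beta,$$
with $C$ independent of $j$ and $T$. By (A), a subsequence converges locally to a solution $w$ with the same bound. Applying (A) in each scaled chart gives $\|w\|_{Z^k_\beta}\le C$.

*Uniqueness.* Let $\Phi=0$ and $w\in Z^k_\beta$. For small $\eta>0$, the function
$$\psi=(x^{\beta-\eta}+x^{\beta+\eta})(1+|y|^2+2bt)$$
satisfies $\mathcal H\psi\ge0$. Moreover $\rho/\psi\to0$ as $(x,y)$ leaves compact subsets of the half-space. By comparison, $\rho\le s\psi$ for every $s>0$. ∎

Let $\Pi$ be the $L^2(F)$-projection onto $K$. It is bounded on each $C^k_\beta$ and commutes with $\partial_x,\partial_y,\partial_t$ and $P_W$.

Since $K=\ker\nabla^E$, the Arzelà–Ascoli theorem gives the Poincaré inequality
$$\sup_F|v-\Pi v|\le C\sup_F|\nabla^Ev|\le Cx\sup_F|Dv|.$$
Also $D\Pi v=(\Pi\partial_xv,\Pi\partial_yv,0)$. Therefore, globally or locally in $(x,y)$,
$$\|\Pi v\|_X+\|v-\Pi v\|_{k+2,\delta}\le C\|v\|_X. \tag{8}$$

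**Proposition 6.** *Let $k\ge1$ and $0<\delta<\min(2,\mu)$. If $b>0$, assume also $\delta<1$. Then $P_W:X\to Y$ is an isomorphism, with inverse bounded uniformly in $T$.*

*Proof.* By (8), the $K^\perp$-valued part of $X$ is that of $Z^k_\delta$. There Lemma 5 applies with $c=0$ and $\beta=\delta<\mu$.

For $K$-valued tensors $a$ we have
$$\partial_xP_Wa=(P_W+fx^{-2})\,\partial_xa. \tag{9}$$
Lemma 5 applies to the operator on the right, with $V=K$, $c=\lambda=f$ and $\beta=\delta-1$, because
$$f-(\delta-1)(\delta+f-2)=(2-\delta)(\delta+f-1)>0.$$

*Injectivity.* If $a\in X$ and $P_Wa=0$, then $\partial_xa\in Z^{k-1}_{\delta-1}$ vanishes by (9). So $\partial_ta$ is independent of $x$. It is also $O(x^{\delta-2})$, and letting $x\to\infty$ gives $\partial_ta=0$. Thus $a=0$.

*Surjectivity.* Let $\Phi\in Y$ be $K$-valued. Solve $(P_W+fx^{-2})p=\partial_x\Phi$ with $p\in Z^{k-1}_{\delta-1}$, and set
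$$a(x,y,t)=-\int_x^\infty p(s,y,t)\,ds .$$
Both $\partial_tp$ and $\partial_y^2p$ are $O(x^{\delta-3})$. So is $p$, since it vanishes at $t=0$. Also $\partial_yp=O(x^{\delta-2})$, which is integrable at infinity because $\delta<1$ when $b>0$.

Hence the integral converges and may be differentiated, and
$$\partial_xa=p,\qquad \partial_ya=O(x^{\delta-1}),\qquad P_Wa=O(x^{\delta-2}).$$
By (9), $P_Wa-\Phi$ is independent of $x$. Letting $x\to\infty$ shows that it vanishes.

Finally, apply (A) in the scaled charts to $P_W\partial_ya=\partial_y\Phi$. This gives $\partial_ya\in C^{k+1}_{\delta-1}$. So $Da\in C^{k+1}_{\delta-1}$ and $\partial_ta=\Phi-L_Wa\in Y$. All these bounds are at most $C\|\Phi\|_Y$. ∎

## 5. Proof of Theorem 1(a)

**Proposition 7.** *Let $k\geq1$ and $0<\delta<\min(\kappa,\mu)$. For all small $T$, the operator $P:X\to Y$ on $M$ is an isomorphism, with uniformly bounded inverse.*

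*Proof.* **Freezing coefficients.** In a product chart at $q\in B$, (5) gives
$$(L-L_W)v=(g^{-1}-g_W^{-1})*D^2v+g^{-1}*\big(\Gamma*Dv+D\Gamma*v+\Gamma*\Gamma*v\big). \tag{10}$$
Let $\zeta_r=\zeta(x/r,y/r)$, where $\zeta$ is a fixed cutoff equal to $1$ on the unit ball. The functions $\zeta_r$ are uniformly bounded in $C^k_0$. By (3), (10) and Lemma 4,
$$\|\zeta_r(L-L_W)v\|_Y\le Cr^{\kappa-\delta}\|v\|_X .$$
So for some small $r$, independent of $T$, the operator $P_W+\zeta_r(L-L_W)$ is uniformly invertible on $W$. It agrees with $P$ on $\{x^2+|y|^2<r^2\}$.

**Patching.** Finitely many such sets $U_1,\dots,U_n$ cover a collar $\{x\le2r_0\}$. Call the corresponding operators $P_1,\dots,P_n$. Embed $U_0=\{x>r_0\}$ isometrically in a closed manifold, and let $P_0$ be the operator $\partial_t+L$ of that manifold. It is uniformly invertible by (B).

Choose cutoffs $\chi_i\ge0$ subordinate to the $U_i$ with $\sum\chi_i^2=1$, which near the edge are smooth functions of $(x,y)$ alone. Then $\nabla\chi_i\in C^{k+1}_0$. By (3) and Lemma 4, multiplication by $\chi_i$ is bounded, in both directions, between the spaces $X,Y$ on $M$ and those belonging to $P_i$.

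Since $\delta<1$, Lemma 4 also gives
$$\|[L,\chi_i]v\|_Y\le C\|\nabla\chi_i*\nabla v+\nabla^2\chi_i*v\|_{k,-1}\le C\|v\|_{k+1,0}\le\varepsilon(T)\|v\|_X .$$
For $G=\sum\chi_iP_i^{-1}\chi_i$ we have
$$PG=1+\sum[L,\chi_i]P_i^{-1}\chi_i,\qquad GP=1-\sum\chi_iP_i^{-1}[L,\chi_i].$$
Both sums have norm at most $1/2$ for small $T$. ∎

It remains to solve (6). The space $C^k_0$ is a Banach algebra, so $(g+v)^{-1}$ is a Lipschitz function of small $v\in C^k_0$. Write $|v|_*=\|v\|_{k+1,0}$.

Each term of $N(v)$ has one factor controlled by $|v|_*$, namely $\tilde g^{-1}-g^{-1}\in C^k_0$ or $\nabla v\in C^k_{-1}$. It has a second factor controlled by $\|v\|_X$, namely $\nabla^2v\in C^k_{\delta-2}$ or $\nabla v\in C^k_{\delta-1}$. Hence, when $|v|_*$ and $|v'|_*$ are small,
$$\|N(v)-N(v')\|_Y\le C\big(|v|_*+|v'|_*\big)\|v-v'\|_X+C\big(\|v\|_X+\|v'\|_X\big)|v-v'|_* . \tag{11}$$

We have $\operatorname{Ric}(g)\in C^k_{\kappa-2}\subset Y$. Choose $A>0$ with $\|2P^{-1}\operatorname{Ric}(g)\|_X\le A/2$ for all small $T$. On the ball $\|v\|_X\le A$, Lemma 4 gives $|v|_*\le A\varepsilon(T)$, so $g+v$ is a metric for small $T$. By (11), the map
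$$v\mapsto P^{-1}\big(N(v)-2\operatorname{Ric}(g)\big)$$
has Lipschitz constant at most $CA\varepsilon(T)$ on this ball. For small $T$ it is therefore a contraction of the ball into itself. Its fixed point solves (1).

Any two solutions in $X$ lie in some common ball. The same estimate shows that they agree on a short time interval. ∎

## 6. Proof of Theorem 1(b) and (c)

We first compare our norms with Vertman's.

**Lemma 8.** *On $M$:*

*(i) If $\beta>\gamma'+\alpha$, then $C^0_\beta\subset x^{\gamma'}C^\alpha_{ie}\cap x^{\gamma'+\alpha}C^0(\overline M\times[0,T])$.*

*(ii) If $0<\delta\le1$, $|du|\le Cx^{\delta-1}$ and $|\partial_tu|\le Cx^{\delta-2}$, then the function $u$ is $\delta$-Hölder for the parabolic distance.*

*Proof.* Take two space-time points at small parabolic distance $d$.

(i) We may assume $\gamma'=0$. If $d\le cx$ at one of the points, for a small fixed $c$, both lie in one scaled chart. The values then differ by at most $Cx^\beta(d/x)^\alpha\le Cd^\alpha$. Otherwise both points have $x\le Cd$, and both values are $O(d^\beta)$. The second inclusion is clear.

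(ii) Move both points radially outward by $d$. This changes $u$ by $O(d^\delta)$. Now join them inside $\{x\ge d\}$ by a spatial path of length $O(d)$ and a time segment of length at most $d^2$. Each changes $u$ by $O(d^\delta)$. ∎

*Proof of (b).* In a product chart, $Dv=\nabla v+\Gamma*v\in C^{k+1}_{\delta-1}$. By (8) and Lemma 3,
$$v=a_0\,g_c+a_{ij}\,dy^idy^j+w,\qquad w\in C^{k+2}_\delta,$$
where the coefficients $a_0,a_{ij}$ are functions of $(x,y,t)$ with finite $X$-norm. By Lemma 8(ii), they extend $\delta$-Hölder continuously to $x=0$.

Put
$$g_B(t)=g_B+a_{ij}(0,y,t)\,dy^idy^j,\qquad \Lambda=1+v(\partial_x,\partial_x)=1+a_0+w(\partial_x,\partial_x).$$
Neither depends on the chart, and both are positive because $v$ is small. Then
$$g(t)=\Lambda g_c+\phi^*g_B(t)+O(x^\delta).$$
Moreover $\Lambda-1$ has finite $X$-norm. So $\Lambda$ is $\delta$-Hölder, and $d(\Lambda^{1/2}x)=\Lambda^{1/2}dx+O(x^\delta)$. This proves (b). Extend $\Lambda$ to $M$ with a cutoff.

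*Proof of (c).* We have $\operatorname{Rm}(g(t))-\operatorname{Rm}(g)=\nabla S+S*S\in C^k_{\delta-2}$, where $\nabla S$ is suitably antisymmetrized. Taking the trace gives $\operatorname{Ric}(g(t))\in C^k_{\delta-2}$.

By (3), both curvature tensors equal $\operatorname{Rm}(g_W)$ modulo $C^k_{\delta-2}$. This last tensor takes values tangent to the cone. On such vectors, lowering an index with $g(t)$ agrees with lowering it with $\Lambda g$, modulo $C^k_\delta$. Hence $R(g(t))-\Lambda R(g)\in C^k_{\delta-2}$.

If $\alpha+\gamma'<\delta$, Lemma 8 shows that $\Lambda$ lies in the algebra $C^{k,\alpha}_{ie}$. Part (i) of that lemma then turns the two curvature bounds into Hölder regularity of $g(t)$. ∎

This completes the proof of the main theorem.

## 7. The two-weight statement

*Proof of Theorem 2.* The operator $L$ preserves trace-free tensors and acts on $ug$ as the scalar Laplacian acts on $u$. We repeat §5 with the spaces
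$$X'=X^k_{\delta_1}\,g\oplus Z^k_{\delta_0},\qquad Y'=C^k_{\delta_1-2}\,g\oplus C^k_{\delta_0-2},$$
whose second summands consist of trace-free tensors.

*Model.* For trace-free tensors use Lemma 5 with $\beta=\delta_0<\mu_0$. For functions use the proof of Proposition 6, restricted to multiples of $g_c$. It needs only $\delta_1<\min(2,\mu_1)$.

*Freezing coefficients.* Now $g-g_W\in C^l_\kappa$ for all $l$. For functions, (10) has no undifferentiated term. For trace-free tensors, identify the bundles of $g_W$ and $g$ by $g$-orthogonal projection, which is the identity modulo $C^l_\kappa$. Then $L-L_W$ maps $C^{k+2}_{\delta_0}$ to $C^k_{\delta_0-2+\kappa}$. In both cases $\zeta_r(L-L_W)$ has norm $O(r^\kappa)$.

*Patching.* The $\chi_i$ are constant near the tips. So the commutators are supported away from the tips, and have norm $\varepsilon(T)$ for any weights. Thus $P:X'\to Y'$ is uniformly invertible for small $T$.

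*Nonlinearity.* Since $X'\subset X^k_{\delta_1}$, estimate (11) controls the trace of $N$. The commutators in (4) annihilate $ug$, so the second derivatives of $ug$ contribute only a multiple of $g$. Hence the trace-free part of $N(v)$ is that of
$$(\tilde g^{-1}-g^{-1})*\nabla^2\omega+Q(v).$$
The first term is estimated in $C^k_{\delta_0-2}$ as before. For the second, put $\theta=\delta_0-\delta_1<\delta_1$ and use Lemma 4:
$$\|\nabla v*\nabla v'\|_{k,\delta_0-2}\le C\|\nabla v\|_{k,\theta-1}\|\nabla v'\|_{k,\delta_1-1}\le\varepsilon(T)\|v\|_{X'}\|v'\|_{X'} .$$
The same contraction argument finishes the proof. ∎

### Vertman's formulation

The space $H_{\gamma_0,\gamma_1}$ of [V, Theorem 5.1] consists of pairs $(u,\omega)$ with $u\in C^\alpha_{ie}$ and the following bounds on edge derivatives of order at most $k+2$:

- those of $\omega$ lie in $x^{\gamma_0}C^\alpha_{ie}\cap x^{\gamma_0+\alpha}C^0$;
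- those of $u$ of positive order lie in $x^{\gamma_1}C^\alpha_{ie}$, where for pure $(y,t)$-derivatives the exponent is capped at the order.

That theorem assumes $(\alpha,\gamma,k+1)$-Hölder regularity. It takes the positive exponents sufficiently small and subject to
$$\gamma_1\le\gamma_0\le2\gamma_1,\qquad \gamma_i<\gamma,\qquad \gamma_i+\alpha<\mu_i .$$

For $b=0$ we recover it, and "sufficiently small" can be taken to mean just $\gamma_1+\alpha<\min(2,\gamma)$. Indeed, the hypothesis gives $\operatorname{scal}\in C^{k+1}_{\gamma-2}$ and $\operatorname{Ric}^\circ\in C^{k+1}_{\gamma+\alpha-2}$. Apply Theorem 2 with $k+1$ in place of $k$ and with $\delta_i=\gamma_i+\alpha+\eta$, for small $\eta>0$.

Differentiating the trace and trace-free parts of (6) in time gives, inductively for $2\le2l\le k+2$,
$$(x^2\partial_t)^lu\in C^{k+2-2l}_{\delta_1},\qquad (x^2\partial_t)^l\omega\in C^{k+2-2l}_{\delta_0}.$$
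Lemma 8 now gives $(u,\omega)\in H_{\gamma_0,\gamma_1}$.

### Why that formulation fails for $b>0$

Let $\Sigma$ be the quotient of the unit 2-sphere by a rotation of order 3, with the poles removed. Let $M=\Sigma\times\mathbb T^b$, with a flat torus factor. The product metric is admissible and $(\alpha,1,k)$-Hölder regular for all $\alpha$ and $k$.

It is also tangentially stable. In the complex coordinate $s=xe^{i\vartheta}$ on the cone, the trace-free eigentensors of $\square$ are $\operatorname{Re}(c\,e^{ij\vartheta}ds^2)$ with $j\equiv1\pmod3$. Their eigenvalues are $j^2\ge1$.

The metrics
$$g(t)=(1-2t)g_\Sigma+g_{\mathbb T^b}$$
all have the same connection, so they solve (1), and $v=-2t\,g_\Sigma$ lies in $X$. The trace-free part of $v$ has norm $2t\sqrt{2b/(b+2)}$ everywhere, so it does not vanish at the edge.

For $k\ge1$ and small $\delta$ we have $H_{\gamma_0,\gamma_1}\subset X^k_\delta$. By the uniqueness in Theorem 1(a), there is therefore no solution in $H_{\gamma_0,\gamma_1}$ for any positive weights. The edge metric $g_B(t)$ must be allowed to evolve independently of the factor $\Lambda$.

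## 8. Long-time existence near flat metrics

The same linear estimate gives Vertman's second main theorem, with closeness measured in our norms. Drop the condition $v(0)=0$ and put
$$\|v\|=\sup|v|+\|v\|_X .$$
We use this norm also for time-independent tensors. We do not need the orthogonality to $\ker L$ assumed in [V, §9]. We do not track the weights $\ge1$ that are also allowed there.

**Theorem 9.** *Let $g$ be a flat edge metric, $k\geq1$ and $0<\delta<\min(\kappa,\mu)$. If $\|v_0\|$ is small, the Ricci–DeTurck flow with background $g$ and initial metric $g+v_0$ exists for all $t\ge0$, and $\|v(t)\|\le C\|v_0\|$.*

*Proof.* The cone is flat, so Lemma 3 and Proposition 7 apply. Fix $T$ as in that proposition. Since $|v|_*\le C\|v\|$, estimate (11) shows that
$$v\mapsto v_0+P^{-1}\big(N(v)-Lv_0\big)$$
is a contraction of a small ball. This gives a solution on $[0,T]$ with $\|v\|\le C\|v_0\|$.

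The commutators in (4) vanish because $g$ is flat. As in the smooth setting (compare [SSS]), integration by parts gives
$$\frac12\frac d{dt}\int_M|v|^2\le-\big(1-C\sup|v|\big)\int_M|\nabla v|^2\le0 .$$
The integrands are $O(x^{\delta-2})$, hence integrable. The boundary term at $x=r$ is $O(r^{f+\delta-1})$ and tends to zero.

Next, $tv\in X$ and $P(tv)=v+tN(v)$. Hence
$$\|v(T)\|\le C\|v\|_Y+C\|v\|^2 .$$
Sets bounded in $\|\cdot\|$ are precompact in $Y$. This follows from Arzelà–Ascoli on $\{x\ge r\}$ and from the gain $r^{2-\delta}$ in weight on $\{x\le r\}$. By the usual compactness argument, for every $\eta>0$,
$$\|v\|_Y\le\eta\|v\|+C_\eta\sup_t\|v(t)\|_{L^2}.$$
Taking $\eta$ and $\|v_0\|$ small, we obtain
$$\|v(T)\|\le\tfrac12\|v_0\|+C\|v_0\|_{L^2}.$$

Restart the flow at $T,2T,\dots$. The $L^2$ norm does not increase, so induction gives
$$\|v(nT)\|\le\|v_0\|+2C\|v_0\|_{L^2}\le C'\|v_0\|.$$
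If $\|v_0\|$ is small enough, every restart is therefore possible. ∎

If $g$ is also tangentially stable, the argument of §6 shows that these metrics satisfy Theorem 1(b) and (c) for all time.
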